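\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\R}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\far}{far}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}

\begin{document}

\title[Rigidity of real moment-angle complexes]{On cohomological rigidity and the isomorphism problem for real moment-angle complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

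\begin{abstract}
We solve the cohomological rigidity problem for the real moment-angle manifolds of compact right-angled hyperbolic polyhedra and, in any dimension, for flag complexes with the separable circuit condition. In each case the mod $2$ cohomology ring determines the underlying simplicial complex. The proof has three steps. First, we recover the complex from the ring together with the action of the coordinate reflections. Second, we compute the normalizer of this reflection group among all symmetries of the cup product. Third, we show that the reflection group is the unique largest elementary abelian subgroup of a Sylow $2$-subgroup, so that the ring determines it up to conjugacy. As a consequence, almost every graph is determined, up to cone vertices, by the finite $2$-quotients of the commutator subgroup of its right-angled Coxeter group.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

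Let $K$ be a finite simplicial complex with vertex set $V$. The \emph{real moment-angle complex} $\R_K$ is the union of those faces of the cube $[0,1]^V$ whose free coordinates form a simplex of $K$. When $K$ is dual to the boundary of a simple polytope $P$, it is a closed manifold $\R_P$, assembled from $2^{|V|}$ copies of $P$.

These spaces connect toric topology with geometric group theory. If $K$ is flag with $1$-skeleton $\Gamma$, then $\R_K$ is aspherical, and its fundamental group is the commutator subgroup $W_\Gamma'$ of the right-angled Coxeter group $W_\Gamma$ \cite{Davis,PV}. If $P$ is a compact right-angled hyperbolic polyhedron, then $\R_P$ is a hyperbolic $3$-manifold. Such polyhedra are called \emph{Pogorelov polytopes}, and they include all fullerenes \cite{BEMPP}.

The \emph{cohomological rigidity problem} for a family of manifolds asks whether members with isomorphic cohomology rings must be homeomorphic; see \cite{CMS} for a survey. The answer can be negative even for toric manifolds \cite{FGIL}. It is positive for real Bott manifolds \cite{KM}, and for small covers and quasitoric manifolds over Pogorelov polytopes \cite{BEMPP}. For the \emph{complex} moment-angle manifolds $\mathcal Z_K$, Fan, Ma and Wang gave a positive answer over Pogorelov polytopes \cite{FMW1}. They then treated bigraded cohomology for flag spheres of any dimension satisfying their \emph{separable circuit condition} \cite{FMW2}, and Erokhovets treated ideal almost Pogorelov polytopes \cite{Ero}.

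On the real side, $W_\Gamma$ determines $\Gamma$ \cite{Radcliffe}, and aspherical real moment-angle manifolds of dimension at least five satisfy the Borel conjecture \cite{Gk}. To our knowledge, cohomological rigidity of the manifolds $\R_P$ has been open even for fullerenes. The methods above do not carry over. In $H^*(\mathcal Z_K)$, a class coming from a disconnected set $J\subseteq V$ has degree $|J|+1$, so the missing edges of $K$ sit alone in degree $3$. In $H^*(\R_K)$ all of these classes have degree one, and the grading does not even reveal the number of vertices.

Our aim is to overcome this loss of grading. We prove:

\begin{theoremA}[Right-Angled Polyhedra; cf.\ Theorem \ref{thm:pog}]
Let $P$ be a Pogorelov polytope and $Q$ any simple $3$-polytope. The graded rings $H^*(\R_P;\F)$ and $H^*(\R_Q;\F)$ are isomorphic if and only if $P$ and $Q$ are combinatorially equivalent.
\end{theoremA}

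Theorem A rests on a statement valid in every dimension, which needs no manifold hypothesis.

\begin{theoremB}[Rigidity; cf.\ Theorem \ref{thm:rigid}]
Let $K$ and $L$ be flag complexes whose $1$-skeleta satisfy the separable circuit condition. The graded rings $H^*(\R_K;\F)$ and $H^*(\R_L;\F)$ are isomorphic if and only if $K\cong L$.
\end{theoremB}

A random graph satisfies this condition, and in that case nothing need be assumed about the second complex.

\begin{theoremC}[The Isomorphism Problem; cf.\ Section \ref{sec:iso}]
The following holds for a proportion of the graphs $\Gamma$ on $m$ labelled vertices that tends to $1$ as $m\to\infty$. If $\Lambda$ is any finite graph such that $W_\Lambda'$ and $W_\Gamma'$ have the same finite $2$-group quotients, then $\Lambda$ is the join of $\Gamma$ with a possibly empty complete graph. Moreover, $\Gamma$ can be computed from any finite presentation of $W_\Gamma'$.
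\end{theoremC}

All we use about the ring is which pairs of degree one classes have product zero. Let $A(\Gamma)$ be the finite group of linear automorphisms of $H^1(\R_K;\F)$ that preserve this relation. The coordinate reflections of the cube generate a group $G\cong(\mathbb Z/2)^V$ acting on $\R_K$. The technical heart of the paper locates $G$ inside $A(\Gamma)$.

\begin{theoremD}[The Sylow Subgroups; cf.\ Theorems \ref{thm:normalizer} and \ref{thm:sylow}]
Let $\Gamma$ satisfy the separable circuit condition. Then $G$ embeds in $A(\Gamma)$ with normalizer $G\rtimes\Aut(\Gamma)$. This normalizer contains a Sylow $2$-subgroup of $A(\Gamma)$, of which $G$ is the unique elementary abelian subgroup of largest order.
\end{theoremD}

Several of our tools have precedents. Gubeladze \cite{Gub} aligned two torus actions on one algebra by Borel's conjugacy theorem; here Sylow's theorem plays that role, together with the standard Thompson subgroup argument \cite{Thompson}. Rebuilding a graph from the vanishing products of degree one classes is a device used by Sabalka \cite{Sab} for tree braid groups. The use of separable circuits to distinguish missing edges by their annihilators is due to Fan, Ma and Wang \cite{FMW1}.

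Section \ref{sec:term} fixes terminology and Section \ref{sec:prev} records the results we quote. In Section \ref{sec:functions} we set up a calculus for degree one classes. Theorem D is proved in Section \ref{sec:sym}, Theorems A and B in Section \ref{sec:rigid}, and Theorem C in Section \ref{sec:iso}.

\section{Terminology}\label{sec:term}

\subsection{Graphs}

All graphs are finite and simple. Let $\Gamma$ be a graph with vertex set $V$. A \emph{missing edge} is a pair of distinct nonadjacent vertices. We write $\far(p)$ for the set of $q$ such that $\{p,q\}$ is a missing edge, and call $p$ a \emph{cone vertex} if $\far(p)$ is empty. A \emph{circuit} is an induced cycle of length at least $4$, which we identify with its vertex set. Deleting a missing edge $e$ from a circuit $C\supseteq e$ leaves two paths, the \emph{arcs} of $C-e$.

\begin{definition}[Separable Circuit Condition \cite{FMW2}]
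Let $e$ be a missing edge and $i\notin e$ a vertex. The pair $(e,i)$ is \emph{separable} if there is a circuit $C\supseteq e$ such that $i\notin C$ and some arc of $C-e$ contains no neighbor of $i$. A graph satisfies the \emph{separable circuit condition}, or is \emph{SCC}, if all such pairs are separable. To exclude vacuous cases, we also require that it has at least three vertices and is not complete.
\end{definition}

\begin{lemma}\label{lem:graphs}
Let $\Gamma$ be SCC.
\begin{enumerate}
\item Every vertex $i$ has $|\far(i)|\geq 2$.
\item No automorphism of $\Gamma$ is a transposition of $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
The graph has a circuit, and hence a missing edge avoiding $i$. Separability then gives a circuit which avoids $i$ and contains some $x\in\far(i)$. Choose $y\in\far(x)$ on this circuit. Separability of $(\{x,y\},i)$ provides an element of $\far(i)$ other than $x$. This proves (1).

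Suppose the transposition of $u$ and $v$ is an automorphism. By (1) there is $q\in\far(u)-\{v\}$. On a circuit through $\{u,q\}$ avoiding $v$, each arc contains a neighbor of $u$, which is also a neighbor of $v$. So $(\{u,q\},v)$ is not separable, a contradiction.
\end{proof}

\subsection{Cup Products and Their Symmetries}

Cohomology has coefficients in $\F$ throughout. Let $K$ be the flag complex of $\Gamma$, and put
$$M=M(\Gamma):=H^1(\R_K).$$

\begin{definition}[Equivalence]
An \emph{equivalence} $\varphi\colon M(\Lambda)\to M(\Gamma)$ is a linear bijection such that $xy=0$ if and only if $\varphi(x)\varphi(y)=0$. The group of equivalences from $M(\Gamma)$ to itself is $A=A(\Gamma)$.
\end{definition}

An isomorphism of graded cohomology rings restricts to an equivalence.

Let $\sigma_i$ be the reflection of $\R_K$ that replaces the $i$th coordinate $z_i$ by $1-z_i$. These reflections generate $G=G(\Gamma)\cong(\mathbb Z/2)^V$. For $I\subseteq V$, let $G_I$ be generated by the $\sigma_i$ with $i\in I$. The \emph{support} of $\sigma\in G$ is the smallest $I$ with $\sigma\in G_I$. The group $\Aut(\Gamma)$ acts on $\R_K$ by permuting coordinates, so we have a homomorphism $G\rtimes\Aut(\Gamma)\to A$.

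\section{Previous Results}\label{sec:prev}

We quote three results. The first describes the cellular cochains of $\R_K$. In it, $t_i$ is the cochain dual to the endpoint $1$ of the $i$th interval, and $u_i$ is dual to the interval itself.

\begin{theorem}[The Cochain Model \cite{Cai}]\label{thm:cai}
The ring $H^*(\R_K)$ is the cohomology of the following differential graded $\F$-algebra. It has generators $t_i$ of degree $0$ and $u_i$ of degree $1$, for $i\in V$, with $dt_i=u_i$ and $du_i=0$. Generators with different indices commute,
$$t_i^2=t_i,\qquad u_it_i=u_i,\qquad t_iu_i=u_i^2=0,$$
and $\prod_{i\in I}u_i=0$ whenever $I$ is not a simplex of $K$.
\end{theorem}

Recall that $W_\Gamma$ is generated by involutions indexed by $V$, subject to the relations that adjacent generators commute.

\begin{theorem}[Asphericity \cite{Davis,PV}]\label{thm:asph}
If $K$ is the flag complex of $\Gamma$, then $\R_K$ is a $K(W_\Gamma',1)$.
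\end{theorem}

By the theorems of Pogorelov and Andreev, a simple $3$-polytope is a Pogorelov polytope exactly when its dual $2$-sphere is flag and has no circuit of length $4$; see \cite{BEMPP}.

\begin{theorem}[Separable Circuits in Spheres; \cite{FMW1}, see also \cite{BEMPP}]\label{thm:fmw}
The $1$-skeleton of a flag triangulated $2$-sphere with no circuit of length $4$ is SCC.
\end{theorem}

\section{Cohomology in Terms of Locally Constant Functions}\label{sec:functions}

In this section $\Gamma$ is arbitrary. Write $t_J=\prod_{j\in J}t_j$, and similarly $u_J$. The algebra of Theorem \ref{thm:cai} has a basis of monomials $u_It_{J-I}$, where $I\subseteq J\subseteq V$ and $I$ is a possibly empty simplex. The monomials with a given $J$ span a subcomplex. Up to a shift in degree, it is the augmented cochain complex of the full subcomplex $K_J$. Hence
$$H^k(\R_K)=\bigoplus_{J\subseteq V}H^k_J,\qquad H^k_J=\widetilde H^{k-1}(K_J),\qquad H^*_J\cdot H^*_{J'}\subseteq H^*_{J\cup J'}.$$
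An element of $H^*_J$ is \emph{homogeneous}, with \emph{support} $J$ and \emph{size} $|J|$.

The reflection $\sigma_i$ acts on cellular cochains by $t_i\mapsto 1+t_i$. Therefore the operator
$$\partial_i:=\sigma_i+1$$
vanishes on $H^*_J$ if $i\notin J$, and is the restriction map $H^*_J\to H^*_{J-i}$ if $i\in J$. Since $\sigma_i$ is a ring automorphism, $\partial_i(xy)=(\partial_ix)y$ whenever $\partial_iy=0$.

Put $M_J:=H^1_J$. This is the space of functions $f\colon J\to\F$ that agree on adjacent vertices, modulo constants. Such a function is represented by the cocycle
$$c(f)=\sum_{v\in J}f(v)\,u_vt_{J-v}.$$
For a missing edge $e$, let $a_e$ be the nonzero element of $M_e$. Let $M_{\leq k}$ be the sum of the $M_J$ with $|J|\leq k$. Then $M_{\leq1}=0$, and the $a_e$ form a basis of $M_{\leq2}$.

\begin{lemma}[The Filtration]\label{lem:socle}
Every nonzero homogeneous element of $M$ is carried to some $a_e$ by a possibly empty product of the operators $\partial_i$. For $k\geq1$,
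$$M_{\leq k+1}=\{x\in M : \partial_ix\in M_{\leq k}\text{ for all }i\}.$$
In particular, $M_{\leq2}$ is the space of vectors fixed by $G$.
\end{lemma}

\begin{proof}
Restrict a nonconstant function to two vertices at which it differs. This proves the first claim. It also shows that a nonzero homogeneous element of size at least $3$ survives some $\partial_i$. Since $\partial_i$ takes distinct supports containing $i$ to distinct supports, there is no cancellation between components, and the formula follows.
\end{proof}

The next lemma supplies all the vanishing products we need. It says that classes living on opposite sides of a mirror multiply to zero.

\begin{lemma}[Opposite Sides]\label{lem:sides}
If $\xi\in M_J$, $\eta\in M_{J'}$ and $i\in J\cap J'$, then $\xi\cdot\sigma_i\eta=0$.
\end{lemma}

\begin{proof}
Represent $\xi$ and $\eta$ by functions vanishing at $i$. Their cocycles are then $t_ic$ and $t_ic'$, where $c$ and $c'$ involve neither $t_i$ nor $u_i$. The product is represented by $t_i(1+t_i)cc'=0$.
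\end{proof}

\begin{lemma}[Products with a Missing Edge]\label{lem:products}
Let $e$ be a missing edge.
\begin{enumerate}
\item If $\eta\in M_J$ and $J\cap e\neq\emptyset$, then $a_e\eta=0$. Also $a_e\cdot\partial_iM=0$ for $i\in e$.
\item If $\eta\in M_J$ and $J\cap e=\emptyset$, then $a_e\eta\neq0$ if and only if there is a circuit $C$ with $e\subseteq C\subseteq J\cup e$ such that $\eta$ takes different values on the two arcs of $C-e$.
\item For $i\notin e$, the pair $(e,i)$ is separable if and only if $a_e\cdot\partial_iM\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $i\in J\cap e$. As $\sigma_ia_e=a_e$, Lemma \ref{lem:sides} gives both $\eta\,a_e=0$ and $a_e\cdot\sigma_i\eta=0$. Adding these, $a_e\cdot\partial_i\eta=0$.

(2) Write $e=\{p,q\}$, and represent $a_e$ by $u_pt_q$. Then $a_e\eta$ is represented by the $1$-cochain on $K_{J\cup e}$ with value $\eta(w)$ on each edge $pw$ and value $0$ on all other edges. The group $H_1(K_{J\cup e})$ is spanned by circuits. The cochain vanishes on a circuit avoiding $p$. On a circuit through $p$, its value is $\eta(w)+\eta(w')$, where $w$ and $w'$ are the neighbors of $p$ on the circuit. If the circuit avoids $q$, then $w$ and $w'$ are joined by a path in $J$, and this value is $0$. Otherwise $w$ and $w'$ lie on different arcs.

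(3) Suppose $C$ is a circuit showing that $(e,i)$ is separable. The indicator function of an arc with no neighbor of $i$ defines a class $\eta\in M_{(C-e)\cup i}$. By (2),
\begin{equation}\label{eq:witness}
a_e\,\eta\neq0\qquad\text{and}\qquad a_e\,\partial_i\eta\neq0 .
\end{equation}
Conversely, suppose $a_e\,\partial_i\eta\neq0$ with $\eta$ homogeneous. By (1) and (2), there is a circuit $C\supseteq e$ avoiding $i$ on whose arcs $\eta$ takes different values. The arc on which $\eta$ differs from $\eta(i)$ contains no neighbor of $i$.
\end{proof}

We call the class $\eta$ in \eqref{eq:witness} a \emph{witness} for $(e,i)$, with circuit $C$.

\section{Symmetries of the Cup Product}\label{sec:sym}

Until the end of this section, $\Gamma$ is SCC.

\subsection{Reading Off the Graph}

For $x\in M$, define
$$Z(x):=\{\sigma\in G : x\cdot(\sigma+1)M=0\}.$$
This is a subgroup of $G$, because $\sigma\sigma'+1=(\sigma+1)\sigma'+(\sigma'+1)$. The definition makes sense for any graph.

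\begin{lemma}[Annihilators]\label{lem:Z}
Let $E$ be a nonempty set of missing edges, and let $a=\sum_{e\in E}a_e$. Then $Z(a)=G_I$, where $I=\bigcap_{e\in E}e$. Consequently $G$ acts faithfully on $M$, and $|Z(x)|\leq4$ for every nonzero $x\in M$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:products}(1) gives $G_I\subseteq Z(a)$. Suppose that the support of $\sigma$ contains a vertex $i$ lying outside some $e\in E$. Let $\eta$ be a witness for $(e,i)$, with circuit $C$ and support $J=(C-e)\cup i$. Then
$$a\cdot(\sigma+1)\eta=\sum_{e'\in E}\ \sum_{\emptyset\neq T\subseteq J\cap\supp\sigma}a_{e'}\cdot\Big(\prod_{j\in T}\partial_j\Big)\eta .$$
The term indexed by $(e',T)$ has support $e'\cup(J-T)$. Since $J$ is disjoint from $e$, this support is $C$ only when $e'=e$ and $T=\{i\}$. So the component with support $C$ is $a_e\,\partial_i\eta\neq0$, and $\sigma\notin Z(a)$.

Every vertex lies outside some missing edge, so no $\sigma\neq1$ belongs to all the groups $Z(a_e)$. Hence the action is faithful. Finally, let $x\neq0$. The set of $y$ with $Z(y)\supseteq Z(x)$ is a nonzero subspace, and it is $G$-invariant because $G$ is abelian. As $G$ is a $2$-group, this subspace contains a nonzero fixed vector $a$. By Lemma \ref{lem:socle}, $a\in M_{\leq2}$, so $|Z(x)|\leq|Z(a)|\leq4$.
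\end{proof}

From now on we regard $G$ as a subgroup of $A$. Since $\Aut(\Gamma)$ acts faithfully on $G$ by conjugation, $G\rtimes\Aut(\Gamma)$ also embeds in $A$.

\begin{proposition}[Reconstruction]\label{prop:read}
Let $\Lambda$ be SCC, and let $\varphi\colon M(\Lambda)\to M(\Gamma)$ be an equivalence with $\varphi\,G(\Lambda)\,\varphi^{-1}=G(\Gamma)$. Then there is a graph isomorphism $\pi\colon\Lambda\to\Gamma$ such that $\varphi\sigma_i\varphi^{-1}=\sigma_{\pi(i)}$ and $\varphi(a_e)=a_{\pi(e)}$ for all vertices $i$ and missing edges $e$.
\end{proposition}

\begin{proof}
Consider the groups $Z(a)$, as $a$ runs over the nonzero fixed vectors. By Lemmas \ref{lem:Z} and \ref{lem:graphs}(1), those of order $2$ are exactly the groups $\langle\sigma_i\rangle$. Those of order $4$ are exactly the groups $G_e$ with $e$ a missing edge, and $a_e$ is the only fixed vector $a$ with $Z(a)=G_e$. All of this is preserved by $\varphi$.
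\end{proof}

\subsection{The Normalizer}

We next show that a symmetry commuting with all the reflections is a product of reflections. The strategy is to view its leading term as a derivation, and to use witnesses to classify such derivations.

\begin{proposition}[The Centralizer]\label{prop:centralizer}
If $g\in A$ commutes with $G$ and fixes $M_{\leq2}$ pointwise, then $g\in G$.
\end{proposition}

\begin{proof}
Assume $g\neq1$, and put $\delta=g+1$. This operator commutes with each $\partial_i$ and kills $M_{\leq2}$. By Lemma \ref{lem:socle} and induction, $\delta M_{\leq k+1}\subseteq M_{\leq k}$ for all $k$.

Grade $M$ by $\mathbb Z^V$, placing $M_J$ in degree $\one_J$, the indicator vector of $J$. Write $\delta=\sum_d\delta_d$, where $\delta_d$ is homogeneous of degree $d$. Each $\delta_d$ commutes with each $\partial_i$, since $\partial_i$ is homogeneous. Let $r\geq1$ be the least amount by which a nonzero $\delta_d$ lowers size. Call $\delta_d$ \emph{leading} if it is nonzero and lowers size by exactly $r$.

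\smallskip
\emph{Step 1: a Leibniz rule.} For homogeneous $x$ and $y$, let $x*y$ be $xy$ if the supports are disjoint, and $0$ otherwise. We claim that every leading component $D$ satisfies
\begin{equation}\label{eq:leibniz}
D\xi*\eta=\xi*D\eta\qquad\text{for }\xi\in M_J,\ \eta\in M_{J'},\ J\cap J'\neq\emptyset .
\end{equation}
Choose $i\in J\cap J'$. By Lemma \ref{lem:sides}, $\xi\cdot\sigma_i\eta=0$, so also $g\xi\cdot g\sigma_i\eta=0$. Expanding,
$$\delta\xi\cdot\sigma_i\eta+\xi\cdot\delta\sigma_i\eta+\delta\xi\cdot\delta\sigma_i\eta=0 .$$
Take the part of size $|J|+|J'|-r$. The third product contributes nothing, and neither does the summand $\partial_i\eta$ of $\sigma_i\eta=\eta+\partial_i\eta$. What remains is the sum of $\delta_d\xi*\eta+\xi*\delta_d\eta$ over the leading components. The term indexed by $d$ has degree $\one_J+\one_{J'}+d$, so each term vanishes separately. This proves \eqref{eq:leibniz}.

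\smallskip
\emph{Step 2: $r=1$, and each leading component has degree $-\one_{\{i\}}$ for some $i$.} Let $D$ be leading. By Lemma \ref{lem:socle}, and because $D$ commutes with the $\partial_j$, there is a homogeneous $\xi$ with $D\xi=a_e$ for some missing edge $e$. Let $J$ be the support of $\xi$, and put $I=J-e$. Then $|J|=r+2$, and $D$ has degree $\one_e-\one_J$. In particular, $D$ kills $M_{J'}$ unless $I\subseteq J'$.

Suppose $|I|\geq2$. Choose $i\in I$ and a witness $\eta$ for $(e,i)$, with circuit $C$. Put $\eta'=\partial_i\eta$ if $C$ meets $I$, and $\eta'=\eta$ otherwise. In both cases the support of $\eta'$ meets $I$ but does not contain $I$. So $D\eta'=0$, and \eqref{eq:leibniz} gives $a_e\eta'=0$. This contradicts \eqref{eq:witness}. Hence $|I|\leq1$. As $|J|\geq3$, we conclude that $J=e\cup i$ for a vertex $i$, and that $r=1$.

\smallskip
\emph{Step 3: a leading component $D$ of degree $-\one_{\{i\}}$ equals $\partial_i$.} Let $e$ be a missing edge avoiding $i$, and suppose that $\xi\in M_{e\cup i}$ has $D\xi=a_e$. For a witness $\eta$ for $(e,i)$, equation \eqref{eq:leibniz} reads $a_e\eta=\xi\cdot D\eta$. Applying $\partial_i$ gives
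$$0\neq a_e\,\partial_i\eta=\partial_i\xi\cdot D\eta ,$$
so $\partial_i\xi\neq0$. Since $M_e$ is one-dimensional, it follows that $D$ is a scalar multiple of $\partial_i$ on $M_{e\cup i}$.

If both vertices of $e$ are adjacent to $i$, then $M_{e\cup i}=0$. Otherwise $e=\{p,q\}$ with $p\in\far(i)$. Let $\xi_{pq}\in M_{\{i,p,q\}}$ be the indicator function of $p$. Then $\partial_i\xi_{pq}=a_e$, and we write $D\xi_{pq}=\lambda(p,q)\,a_e$. We show in four stages that $\lambda$ is constant.

(a) \emph{The value $\lambda(p,q)$ does not depend on $q$.} Let $q,q'\in\far(p)-\{i\}$ be distinct. Let $\xi$ be the indicator of $p$ on $\{i,p,q,q'\}$, and let the function $f$ represent $D\xi$. Since $\partial_p\xi=0$, we have $f(q)=f(q')$. Applying $\partial_{q'}$ and $\partial_q$ gives
$$\lambda(p,q)=f(p)+f(q)=f(p)+f(q')=\lambda(p,q').$$
By Lemma \ref{lem:graphs}(1), we obtain a function $\lambda(p)$ defined on all of $\far(i)$.

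(b) \emph{If $p,p'\in\far(i)$ are distinct and nonadjacent, then $\lambda(p)=\lambda(p')$.} Both equal the scalar by which $D$ is a multiple of $\partial_i$ on $M_{\{i,p,p'\}}$.

(c) \emph{If $p,p'\in\far(i)$ are adjacent and some $q\neq i$ lies in $\far(p)\cap\far(p')$, then $\lambda(p)=\lambda(p')$.} Let $\xi$ be the indicator of $\{p,p'\}$ on $\{i,p,p',q\}$, and let $f$ represent $D\xi$. Then $f(p)=f(p')$ by adjacency. As in (a), $\lambda(p)=f(p)+f(q)$ and $\lambda(p')=f(p')+f(q)$.

(d) \emph{The remaining case.} Suppose $\lambda(p)\neq\lambda(p')$. By (b), $p$ and $p'$ are adjacent. Choose $q\in\far(p)-\{i\}$ and $q'\in\far(p')-\{i\}$. By (c), $q$ is adjacent to $p'$ and $q'$ is adjacent to $p$.

If $q$ and $q'$ are adjacent, then $p,p',q,q'$ is a circuit. Suppose they are not. If $q$ were in $\far(i)$, then (b) would give $\lambda(q)=\lambda(p)$, while (c), applied to $q$ and $p'$ with the vertex $q'$, would give $\lambda(q)=\lambda(p')$. So $q$ is adjacent to $i$, and by symmetry so is $q'$. Thus $p,p',q,i,q'$ is a circuit.

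With either circuit, Lemma \ref{lem:products}(2) shows that $a_{\{p,q\}}\,\xi_{p'q'}$ and $\xi_{pq}\,a_{\{p',q'\}}$ are both nonzero. But \eqref{eq:leibniz} says that
$$\lambda(p)\,a_{\{p,q\}}\,\xi_{p'q'}=\lambda(p')\,\xi_{pq}\,a_{\{p',q'\}} ,$$
and exactly one of the two scalars is zero. This contradiction shows that $\lambda$ is constant.

The operator $D+\lambda\partial_i$ has degree $-\one_{\{i\}}$, commutes with every $\partial_j$, and vanishes on every $M_{e\cup i}$. If it were nonzero, then by Lemma \ref{lem:socle} it would send an element of some $M_{e\cup i}$ to $a_e$. So $D=\lambda\partial_i$, and $\lambda=1$ because $D\neq0$.

\smallskip
\emph{Step 4: conclusion.} By Steps 2 and 3, the part of $\delta$ that lowers size by one is $\sum_{i\in T}\partial_i$ for some $T\subseteq V$. Put $\sigma=\prod_{i\in T}\sigma_i$. Then $\sigma g$ satisfies the hypotheses of the proposition, and $\sigma g+1$ lowers size by at least two. Step 2, applied to $\sigma g$, forces $\sigma g=1$.
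\end{proof}

\begin{theorem}[The Normalizer]\label{thm:normalizer}
We have $N_A(G)=G\rtimes\Aut(\Gamma)$.
\end{theorem}

\begin{proof}
Let $g\in N_A(G)$. Proposition \ref{prop:read} provides $\pi\in\Aut(\Gamma)$ such that $\pi^{-1}g$ commutes with each $\sigma_i$ and fixes each $a_e$. By Proposition \ref{prop:centralizer}, $\pi^{-1}g\in G$.
\end{proof}

\subsection{The Sylow Subgroups}

\begin{theorem}[The Sylow Subgroups]\label{thm:sylow}
Every elementary abelian $2$-subgroup of $G\rtimes\Aut(\Gamma)$ other than $G$ has order less than $|G|$. Moreover, $G\rtimes\Aut(\Gamma)$ contains a Sylow $2$-subgroup of $A$.
\end{theorem}

\begin{proof}
Let $E$ be an elementary abelian $2$-subgroup, let $B$ be its image in $\Aut(\Gamma)$, and let $O_1,\dots,O_k$ be the orbits of $B$ on $V$. Elements of $E\cap G$ commute with $B$, so their supports are unions of orbits. Hence $|E\cap G|\leq2^k$. Since $B$ is abelian, it acts on $O_j$ through a quotient of order $|O_j|$. Therefore
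$$|E|\leq\prod_j2|O_j|\leq\prod_j2^{|O_j|}=|G| .$$
Equality requires that every orbit have at most two points, and that $B$ be the full product of the symmetric groups of the orbits. By Lemma \ref{lem:graphs}(2), $B$ is then trivial, so $E=G$.

Let $S$ be a Sylow $2$-subgroup of $N_A(G)$. It contains $G$, and by the first part $G$ is characteristic in $S$. So $N_A(S)\subseteq N_A(G)$, and $S$ is a Sylow subgroup of its own normalizer. A $2$-subgroup with this property is a Sylow subgroup of $A$.
\end{proof}

\begin{example}
A pentagon is not SCC, and Theorem D fails for it. Here $\R_K$ is the orientable surface of genus $5$. So $A=\mathrm{Sp}_{10}(\F)$, whose Sylow $2$-subgroups have order $2^{25}$, while $G\rtimes\Aut(\Gamma)$ has order $320$.
\end{example}

\section{Rigidity}\label{sec:rigid}

\subsection{Flag Complexes}

Adding a cone vertex to a graph multiplies $\R_K$ by an interval, so cohomology cannot detect it. We therefore compare an SCC graph with an arbitrary graph without cone vertices. One lemma is needed first.

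\begin{lemma}[Faithfulness]\label{lem:faithful}
Let $\Gamma$ be SCC, let $\Lambda$ have no cone vertices, and suppose there is an equivalence $M(\Lambda)\to M(\Gamma)$. Then $G(\Lambda)$ acts faithfully on $M(\Lambda)$.
\end{lemma}

\begin{proof}
Suppose $\sigma\neq1$ acts trivially, and let $j\in\supp\sigma$. Take $p\in\far(j)$. If there were $q\in\far(p)-\{j\}$, then $\sigma+1$ would send the indicator of $p$ on $\{j,p,q\}$ to a class with nonzero component $a_{\{p,q\}}$. So $\far(p)=\{j\}$ for every $p\in\far(j)$.

Hence $\Lambda$ is a join $\Lambda_1*\Lambda_2$, where $\Lambda_1$ is the disjoint union of $j$ and the nonempty clique $\far(j)$. The real moment-angle complex is then a product, so $M(\Lambda)=M_1\oplus M_2$ with $M_k=M(\Lambda_k)$. Here $M_1\neq0$, and $M_1M_1=0$ because $\Lambda_1$ has no circuits. If $(x_1+x_2)(y_1+y_2)=0$ with $x_k,y_k\in M_k$, the K\"unneth formula gives $x_1\otimes y_2=y_1\otimes x_2$. It follows that two distinct nonzero classes with product zero lie either both in $M_1$ or both in $M_2$.

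Use the equivalence to transport this decomposition to $M=M(\Gamma)$. For a vertex $i$ of $\Gamma$, put $N_i=\bigoplus_{J\ni i}M_J$. Then $N_i\cdot\sigma_iN_i=0$ by Lemma \ref{lem:sides}, and $\dim N_i\geq2$ by Lemma \ref{lem:graphs}(1). So every element of $N_i$ or $\sigma_iN_i$ lies in $M_1\cup M_2$. A vector space is not a union of two proper subspaces, so each of $N_i$ and $\sigma_iN_i$ lies in a single $M_k$. It is the same $M_k$ for both, since they contain distinct nonzero classes with product zero.

The spaces $N_i$ span $M$, so $N_i+\sigma_iN_i\subseteq M_1$ for some $i$. In particular $\partial_iM\subseteq M_1$. Choose $p\in\far(i)$ and $q\in\far(p)-\{i\}$. Restricting the indicator of $p$ on $\{i,p,q\}$ shows that $a_{\{p,q\}}\in\partial_iM$. But $a_{\{p,q\}}\cdot\partial_iM\neq0$ by Lemma \ref{lem:products}(3), which contradicts $M_1M_1=0$.
\end{proof}

\begin{theorem}[Rigidity]\label{thm:rigid}
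Let $\Gamma$ be SCC, let $\Lambda$ have no cone vertices, and suppose there is an equivalence $\varphi\colon M(\Lambda)\to M(\Gamma)$. Then $\Lambda$ has at most as many vertices as $\Gamma$. Furthermore, $\Lambda\cong\Gamma$ in each of the following cases:
\begin{enumerate}
\item $\Lambda$ and $\Gamma$ have the same number of vertices;
\item $\Lambda$ is SCC;
\item $\Aut(\Gamma)$ has odd order.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:faithful}, $E=\varphi\,G(\Lambda)\,\varphi^{-1}$ is an elementary abelian subgroup of $A(\Gamma)$ whose rank is the number of vertices of $\Lambda$. By Theorem \ref{thm:sylow} and Sylow's theorem, we may compose $\varphi$ with an element of $A(\Gamma)$ so that $E\subseteq G\rtimes\Aut(\Gamma)$. Theorem \ref{thm:sylow} now gives the inequality, and shows that $E=G$ in case (1).

We claim that if $E\subseteq G$, then $\Lambda$ is SCC. Since $M(\Lambda)$ has nonzero products, $\Lambda$ has a circuit. Suppose a pair $(e,j)$ in $\Lambda$ is not separable. By parts (1) and (3) of Lemma \ref{lem:products}, $Z(a_e)$ contains $G(\Lambda)_{e\cup j}$, which has order $8$. Then $|Z(\varphi(a_e))|\geq8$, contrary to Lemma \ref{lem:Z}. This proves the claim.

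In case (1), the claim allows us to apply Proposition \ref{prop:read}, and so $\Lambda\cong\Gamma$. In case (2), the inequality also holds with the two graphs exchanged, so we are in case (1). In case (3), the $2$-group $E$ lies in $G$, and the claim puts us in case (2).
\end{proof}

A flag complex is determined by its $1$-skeleton, and an SCC graph has no cone vertices. So case (2) proves Theorem B.

\subsection{Three-Dimensional Polytopes}

For Pogorelov polytopes we can remove the hypothesis on the second polytope, however symmetric the first may be. The point is that a circuit of length $4$ produces a Dehn twist, and Theorem D leaves no room for one.

\begin{theorem}[Right-Angled Polyhedra]\label{thm:pog}
Let $K$ be a flag triangulated $2$-sphere with no circuit of length $4$, and let $L$ be any triangulated $2$-sphere. If $H^*(\R_K)\cong H^*(\R_L)$ as graded rings, then $K\cong L$.
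\end{theorem}

\begin{proof}
The $1$-skeleton $\Gamma$ of $K$ is SCC by Theorem \ref{thm:fmw}. By Theorems \ref{thm:fmw} and \ref{thm:rigid}, it suffices to show that $L$ is flag and has no circuit of length $4$. Identify the two rings. The space $\R_L$ is a closed orientable $3$-manifold \cite{Davis}. For each set $C$ of vertices of $L$, the complex $\R_{L_C}$ embeds in $\R_L$ by setting the other coordinates to $0$, and it is a retract by coordinate projection.

Since $M\neq0$, $L$ is not the boundary of a tetrahedron. So if $L$ is not flag, some $L_C$ is the boundary of a triangle. Then $\R_{L_C}$ is a $2$-sphere, and its Poincar\'e dual $x\in M$ is nonzero because it is a retract. The sphere has no first cohomology, so $xyz=0$ for all $y,z\in M$. By duality $xM=0$. Thus $Z(x)=G$, contrary to Lemma \ref{lem:Z}.

Now suppose that $L$ has a circuit $C$ of length $4$. Then $T=\R_{L_C}$ is a two-sided torus, with nonzero Poincar\'e dual $x$. Let $\gamma$ be an essential simple closed curve on $T$. Its class in $H_1(\R_L;\F)$ is nonzero. The Dehn twist along $T$ in the direction $\gamma$ acts on $M$ by
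$$g(y)=y+\langle y,\gamma\rangle\,x .$$
Since $\gamma$ can be pushed off $T$, we have $\langle x,\gamma\rangle=0$. So $g\in A(\Gamma)$ is an involution for which $g+1$ has rank one. By Theorem \ref{thm:sylow}, some conjugate of $g$ has the form $\sigma\tau$ with $\sigma\in G$ and $\tau\in\Aut(\Gamma)$. We rule out both possibilities for $\tau$.

Suppose $\tau=1$. The line $(\sigma+1)M$ is $G$-invariant, so it lies in $M_{\leq2}$. As $\Gamma$ has no circuit of length $4$, Lemma \ref{lem:products} shows that $M_{\leq2}M_{\leq2}=0$. Hence $\sigma\in Z(a_e)=G_e$ for every missing edge $e$. This forces $\sigma=1$, a contradiction.

Suppose $\tau\neq1$, and let $u$ be a vertex moved by the involution $\tau$. Vertex links in $K$ are circuits of length at least $5$. So each neighbor of $u$ has at least two neighbors in $\far(u)$. No vertex of $\far(u)$ is adjacent to every neighbor of $u$, as this would create a circuit of length $4$. Hence $|\far(u)|\geq3$, and we may choose distinct $v,v'\in\far(u)-\{\tau(u)\}$. The missing edges $\{u,v\}$ and $\{u,v'\}$ are both moved by $\tau$, and lie in different orbits. Since $\sigma\tau$ permutes the basis $a_e$ of $M_{\leq2}$ as $\tau$ does, $\sigma\tau+1$ has rank at least two. This is again a contradiction.
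\end{proof}

Passing to dual polytopes gives Theorem A.

\subsection{Other Complexes}

Some hypothesis on $\Gamma$ is necessary in Theorem \ref{thm:rigid}.

\begin{example}
If $\Gamma$ is a tree on $m\geq2$ vertices, then every full subcomplex is a forest. So $H^k(\R_K)=0$ for $k\geq2$, and counting components gives $\dim M=(m-3)2^{m-2}+1$. All trees on $m$ vertices therefore have the same cohomology ring.
\end{example}

We have not settled the rigidity problem for flag spheres that fail to be SCC. Nor do we know whether the three cases in Theorem \ref{thm:rigid} can be dispensed with. We expect that they can.

\begin{conjecture}
If $\Gamma$ is SCC, $\Lambda$ has no cone vertices, and there is an equivalence $M(\Lambda)\to M(\Gamma)$, then $\Lambda\cong\Gamma$.
\end{conjecture}

\section{The Isomorphism Problem}\label{sec:iso}

We finish by translating our results into group theory. Let $U$ be the group of upper unitriangular $3\times3$ matrices over $\F$. It is the central extension of $\F^2$ whose class is the product of the two coordinate functions. So for any group $\Pi$ and any $x,y\in H^1(\Pi)=\mathrm{Hom}(\Pi,\F)$,
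\begin{equation}\label{eq:lift}
xy=0\quad\Longleftrightarrow\quad (x,y)\colon\Pi\to\F^2\text{ lifts to a homomorphism }\Pi\to U .
\end{equation}

\begin{theorem}[The Isomorphism Problem]\label{thm:iso}
Let $\Gamma$ be SCC, and let $\Lambda$ be a graph. Assume that $\Lambda$ is SCC or that $\Aut(\Gamma)$ has odd order. The following are equivalent:
\begin{enumerate}
\item $\Lambda$ is isomorphic to the join of $\Gamma$ with a possibly empty complete graph;
\item $W_\Lambda'\cong W_\Gamma'$;
\item $H^*(W_\Lambda')\cong H^*(W_\Gamma')$ as graded rings;
\item $W_\Lambda'$ and $W_\Gamma'$ have the same finite $2$-group quotients.
\end{enumerate}
There is an algorithm which, given a finite presentation of a group isomorphic to $W_\Gamma'$ for an unspecified SCC graph $\Gamma$, outputs $\Gamma$.
\end{theorem}

\begin{proof}
A cone vertex contributes a direct factor $\mathbb Z/2$ to the Coxeter group, which does not change the commutator subgroup. So (1) implies (2), and (2) implies (3) and (4). By Theorems \ref{thm:asph} and \ref{thm:rigid}, condition (1) holds as soon as there is an equivalence $M(\Lambda)\to M(\Gamma)$; we first delete the cone vertices of $\Lambda$. Thus (3) implies (1).

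For a finitely generated group $\Pi$, let $Q(\Pi)$ be its quotient by the intersection of the kernels of all homomorphisms to $U$. This is a finite $2$-group, and it is the largest quotient of $\Pi$ that embeds in a direct power of $U$. Under (4), each of $Q(W_\Lambda')$ and $Q(W_\Gamma')$ is therefore a quotient of the other, so they are isomorphic. Every homomorphism from $\Pi$ to $\F$ or to $U$ factors through $Q(\Pi)$. By \eqref{eq:lift} we obtain an equivalence, and (1) follows.

For the algorithm, use the presentation to list all homomorphisms to $\F$ and to $U$. By \eqref{eq:lift}, this yields $M$ together with its vanishing products, and hence the finite group $A$. Find a Sylow $2$-subgroup of $A$, and take its largest elementary abelian subgroup. By Theorem \ref{thm:sylow}, the result is conjugate to $G$ in $A$. Now compute the groups $Z(a)$ for its nonzero fixed vectors $a$. As in Proposition \ref{prop:read}, those of order $2$ are the vertices of $\Gamma$, and those of order $4$ are the missing edges.
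\end{proof}

\begin{corollary}[Almost All Graphs]\label{cor:random}
The proportion of graphs on $m$ labelled vertices that are SCC and have trivial automorphism group tends to $1$ as $m\to\infty$.
\end{corollary}

\begin{proof}
Choose the graph uniformly at random. Its automorphism group is trivial with probability tending to $1$ \cite{ER}, and in that case it is not complete. Fix distinct vertices $p,q,i$, and choose $\lfloor(m-3)/2\rfloor$ disjoint ordered pairs $(v,w)$ among the remaining vertices. Call a pair \emph{good} if $v$ and $w$ are adjacent to both $p$ and $q$, while $v$ is adjacent to neither $w$ nor $i$. The pairs are good independently, each with probability $2^{-6}$. If $\{p,q\}$ is a missing edge and some pair is good, then the circuit $p,v,q,w$ shows that $(\{p,q\},i)$ is separable. So the probability that some such pair is not separable is at most $m^3(63/64)^{(m-4)/2}$, which tends to $0$.
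\end{proof}

Theorem \ref{thm:iso} and Corollary \ref{cor:random} together prove Theorem C.

\end{document}
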